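\documentclass[10pt]{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\It}{\mathit{It}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ev}{\mathrm{Ev}}

\title{Comparing models for path spaces via a gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivera and Wang proved that a dual of Chen's iterated integral map extends to a natural $A_\infty$-functor from the chains on the Moore path category of a space to its completed cobar category. They also proved that the composite with Adams' map is $A_\infty$-homotopic to the canonical comparison of cobar constructions. We give a short proof in which the $A_\infty$-functor is given by a closed formula. Evaluating $k$ concatenated paths along a $k$-simplex defines an $A_\infty$-functor directly. A single $2$-simplex in the unit interval then provides a gauge transformation that turns its first component into the iterated integral map. The refinement involving the fundamental groupoid follows from naturality.
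\end{abstract}

\maketitle

\section{Introduction}

For a topological space $X$, let $\PP X$ be its Moore path category. A morphism from $a$ to $b$ is a path $\gamma\colon[0,T]\to X$, of any length $T\ge0$, from $a$ to $b$. Morphisms are composed by concatenation, written from left to right. Fix a commutative ring $R$. Normalized cubical chains with coefficients in $R$ turn $\PP X$ into a dg category $C^\square(\PP X)$. We are concerned with its relation to two cobar constructions, both having the points of $X$ as objects.

\begin{enumerate}[leftmargin=*]
\item \textit{The completed cobar category} $\Pi(X)$. Its morphisms are formal series of words in the normalized singular chains $C(X)$. It is called $\mathsf{Cobar}^{\prod}(C(X))$ in \cite{RW}.
\item \textit{The direct-sum cobar category.} Its unnormalized form $L(X)$ is freely generated by the singular simplices of positive dimension. Normalizing gives a quotient $q\colon L(X)\to\Lambda(X)$, which is called $\mathsf{Cobar}^{\boxtimes}(\mathcal C(X))$ in \cite{RW}.
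\end{enumerate}

Adams' construction \cite{Adams} and the passage from finite sums to series give natural dg functors
\[
\cA\colon L(X)\to C^\square(\PP X),\qquad \cG\colon\Lambda(X)\to\Pi(X).
\]
By dualizing Chen's iterated integrals \cite{Chen}, Rivera and Wang \cite{RW} define natural chain maps
\[
\It\colon C^\square(\PP X)(a,b)\to\Pi(X)(a,b).
\]
All of these are recalled in Section~\ref{sec:constructions}. The purpose of this article is to give short proofs of the following theorems of theirs.

\begin{theorem}[{\cite[Theorem 1.2]{RW}}]\label{thm:I}
There is a unital $A_\infty$-functor
\[
\cI=\{\cI_k\}_{k\ge1}\colon C^\square(\PP X)\to\Pi(X),
\]
natural in the space $X$, with $\cI_1=\It$.
\end{theorem}

The proof in \cite{RW} introduces cosimplicial spaces of marked paths and dg categories built from them. It then constructs, by induction, cubical chains in rescaled simplices that vary continuously with the lengths of the paths. We use none of these. Instead we write down an $A_\infty$-functor $\cS$ whose first component is the suspension map plus the augmentation, together with one chain homotopy $h$ from $\cS_1$ to $\It$. Then $\cI$ is the gauge transform
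\begin{equation}\label{eq:formula}
\cI=(1-h)^{-1}(\cS-\cS h+\delta h),
\end{equation}
computed in a convolution algebra with differential $\delta$. This involves no choices and no acyclicity argument.

\begin{theorem}[{\cite[Theorem 1.4]{RW}}]\label{thm:H}
There is an $A_\infty$-homotopy $\cH$ between $\cI\circ\cA$ and $\cG\circ q$, natural in the space $X$.
\end{theorem}

\begin{remark}\label{rem:normalization}
In \cite{RW} the source of $\cA$ is written as $\Lambda(X)$, and $q$ does not appear. This needs a small correction. Adams' formula sends a degenerate edge to a constant path of positive length, which is not an identity of $\PP X$. Indeed, the map $\Delta^1\to\mathrm{pt}$ shows that no natural dg functor on $\Lambda$ can send the edge of $\Delta^1$ to a Moore path. The formulas of \cite{RW} for $\cA$ and $\cH$ are given on words of singular simplices, so we read them on $L(X)$. Section~\ref{sec:degenerate} transfers both $\cA$ and the homotopy to $\Lambda(X)$ for each $X$. That section is not used in the proofs of the theorems.
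\end{remark}

\begin{corollary}[{cf.~\cite[Section 3.3]{RW}}]\label{cor:inverse}
If $X$ is simply connected, then $\cG$ is a quasi-equivalence. Thus, once $\Lambda(X)$ and $\Pi(X)$ are identified along $\cG$, the $A_\infty$-functor $\cI$ is a left homotopy inverse of Adams' map.
\end{corollary}

For spaces that are not simply connected, Rivera and Wang follow an idea of Irie and replace $\Pi(X)$ by a dg category $\mathsf{C^P}(X)$ built from universal covers. It receives lifts $\widetilde{\It}$ and $\widetilde\cG$ of $\It$ and $\cG$; see Section~\ref{sec:groupoid}.

\begin{theorem}[{\cite[Theorem 1.10]{RW}}]\label{thm:pi}
For locally path-connected, semilocally simply connected spaces $X$, the map $\widetilde{\It}$ extends to a natural $A_\infty$-functor $\widetilde\cI\colon C^\square(\PP X)\to\mathsf{C^P}(X)$, and $\widetilde\cI\circ\cA$ is naturally $A_\infty$-homotopic to $\widetilde\cG\circ q$.
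\end{theorem}

Our tools are classical. The evaluation maps behind $\cS$ are those that assemble into the usual map from the classifying space of the Moore loops to $X$; see \cite[Lemma 15.4]{May}. Twisting cochains go back to Brown \cite{Brown}, and for their homotopies see \cite{Munkholm}. The pairing of Lemma~\ref{lem:pairing} is a measuring in the sense of Sweedler \cite{Sweedler}. For Theorem~\ref{thm:H} we keep the strategy of \cite{RW}, namely acyclic models on necklaces. Here the obstruction is a cycle by a one-line identity, and the acyclicity, deduced in \cite{RW} from \cite{Irie}, follows from the same pairing. The extension of Adams' cobar theorem to all spaces (\cite{RZ}, reproved as \cite[Theorem 1.8]{RW}) is an independent result, which we neither use nor reprove.

\section{Main constructions}\label{sec:constructions}

We use the Koszul sign rule and write $\mu$ for products and compositions. The normalized singular chains $C(X)$ form a dg coalgebra, with Alexander--Whitney coproduct $\Delta$ and counit $\varepsilon$. For a dg coalgebra $C$ and a dg algebra $B$, the complex $\Hom(C,B)$ is a dg algebra under the convolution product $\varphi*\psi=\mu(\varphi\otimes\psi)\Delta$.

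We need two standard properties of the shuffle product
\[
\times\colon C(Y)\otimes C(K)\to C(Y\times K),
\]
which is natural, associative and unital. It is a map of dg coalgebras \cite[17.6]{EM}, and by \cite[Theorem 2.1a]{EML} it satisfies
\begin{equation}\label{eq:AWEZ}
(\pr_{Y*}\otimes\pr_{K*})\Delta(y\times x)=y\otimes x.
\end{equation}

The shuffle product and concatenation make $C(\PP X)$ a dg category. Triangulation of cubes commutes with cross products, so it is a natural dg functor $C^\square(\PP X)\to C(\PP X)$. The map $\It$ factors through this functor by definition. \emph{We therefore work with $C(\PP X)$ from now on}, and the cubical statements follow by precomposition.

\subsection{The cobar constructions}

Consider the graded algebra
\[
\Omega(X)=\prod_{n\ge0}(s^{-1}C(X))^{\otimes n},
\]
where the product is taken in each degree and $C_0(X)$ is not discarded. Let $\tau\colon C(X)\to\Omega(X)$ be the map $c\mapsto s^{-1}c$. The differential $d$ is the derivation determined by
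\begin{equation}\label{eq:tau}
d\tau+\tau\partial=\tau*\tau.
\end{equation}
The component $n=0$ of an element is its \emph{constant term}. An element of degree $0$ with constant term $1$ is invertible, by the geometric series.

The complex $\Pi(X)(a,b)$ is $\Omega(X)$ with the differential
\begin{equation}\label{eq:D}
Dw=dw-\tau(a)\,w+(-1)^{|w|}w\,\tau(b),
\end{equation}
and composition in $\Pi(X)$ is multiplication in $\Omega(X)$. This is the totalization of the cosimplicial complex $[n]\mapsto C(X)^{\otimes n}$ used in \cite{RW}. The last two terms of \eqref{eq:D} are the outer cofaces.

The dg category $L(X)$ has one free generator $\langle\sigma\rangle$, of degree $n-1$, for each singular simplex $\sigma\colon\Delta^n\to X$ with $n\ge1$. It goes from the first vertex of $\sigma$ to the last, and
\begin{equation}\label{eq:L}
D\langle\sigma\rangle=\sum_{i=1}^{n-1}(-1)^i\big(\langle\sigma_{0\dots i}\rangle\langle\sigma_{i\dots n}\rangle-\langle d_i\sigma\rangle\big).
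\end{equation}
In the quotient $\Lambda(X)$, degenerate edges become identities and all other degenerate simplices become zero. See \cite{RZ} for $\Lambda$, and \cite{Rivera} for its description in terms of curved coalgebras.

\subsection{The functors \texorpdfstring{$\cA$, $\cG$}{A, G} and the map \texorpdfstring{$\It$}{It}}

Adams' functor is given by $\cA\langle\sigma\rangle=\sigma_*\theta_n$. Here $\theta_n$ is a chain of paths in $\Delta^n$ from the first vertex to the last, whose boundary is prescribed by \eqref{eq:L}, and $\theta_1$ is a single path. Any choice of the $\theta_n$ will do.

Put $g(\sigma)=1+\tau\sigma$ if $n=1$, and $g(\sigma)=\tau\sigma$ if $n\ge2$. Then
\begin{equation}\label{eq:g}
Dg(\sigma)=\sum_{i=1}^{n-1}(-1)^i\big(g(\sigma_{0\dots i})\,g(\sigma_{i\dots n})-g(d_i\sigma)\big).
\end{equation}
Indeed, in $D\tau\sigma$ the two extreme terms of $(\tau*\tau)(\sigma)$ cancel the last two terms of \eqref{eq:D}, and the summands $1$ in \eqref{eq:g} account for the two outer faces of $\sigma$. So $\langle\sigma\rangle\mapsto g(\sigma)$ is a dg functor. It factors through $q$, and this defines $\cG$.

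Write $[p_0,\dots,p_n]$ for the affine simplex with the given vertices, and identify $\Delta^1$ with the unit interval $I$. Let $u_n=[v_0,\dots,v_n]\in C_n(I^n)$, where $v_j$ consists of $j$ zeros followed by $n-j$ ones. This is the simplex $t_1\le\dots\le t_n$, with its vertices in the cosimplicial order. Define
\[
\Ev_n\colon I^n\times\PP X(a,b)\to X^n,\qquad (t,\gamma)\mapsto(\gamma(t_1T),\dots,\gamma(t_nT)),
\]
where $T$ is the length of $\gamma$. Let $AW_n\colon C(X^n)\to C(X)^{\otimes n}$ be the iterated Alexander--Whitney map. The dual iterated integral map is
\begin{equation}\label{eq:It}
\It(x)=\varepsilon(x)+\sum_{n\ge1}(-1)^{n(n+1)/2}\,\tau^{\otimes n}AW_n\,\Ev_{n*}(u_n\times x).
\end{equation}
This is the map of \cite{RW}, written with the totalization signs that go with \eqref{eq:D}; see also Remark~\ref{rem:choices}.

\subsection{Families of maps}

A map $Y\to X$ induces a map $\Omega(Y)\to\Omega(X)$. The next lemma does the same for a family of maps parametrized by a space $K$.

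\begin{lemma}\label{lem:pairing}
Every continuous map $f\colon Y\times K\to X$ induces a pairing
\[
\Omega(Y)\otimes C(K)\to\Omega(X),\qquad w\otimes x\mapsto w\cdot_fx,
\]
with $1\cdot_fx=\varepsilon(x)$ and $\tau y\cdot_fx=\tau f_*(y\times x)$. It has the following properties.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item For $j\colon Y'\to Y$, $r\colon K'\to K$ and $l\colon X\to X'$, we have
\[
w\cdot_{lf(j\times r)}x=l_*(j_*w\cdot_fr_*x).
\]
Pairing with a point $\kappa\in K$ is the map induced by $f(-,\kappa)$.
\item If $f(p,-)$ and $f(p',-)$ are constant, with values $a$ and $b$, then the pairing is a chain map $\Pi(Y)(p,p')\otimes C(K)\to\Pi(X)(a,b)$.
\item Let $K=K_1\times K_2$. For $m=1,2$, let $j_m\colon Y_m\to Y$ and $f_m\colon Y_m\times K_m\to X$ satisfy $f(j_m(y),\kappa_1,\kappa_2)=f_m(y,\kappa_m)$. Then
\[
(j_{1*}w_1\,j_{2*}w_2)\cdot_f(x_1\times x_2)=(-1)^{|w_2||x_1|}(w_1\cdot_{f_1}x_1)(w_2\cdot_{f_2}x_2).
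\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y\otimes x\mapsto f_*(y\times x)$ is a map of dg coalgebras, its composite $t$ with $\tau$ satisfies \eqref{eq:tau} in the convolution algebra
\[
\Hom\big(C(Y)\otimes C(K),\Omega(X)\big)=\Hom\big(C(Y),\Hom(C(K),\Omega(X))\big).
\]
Hence $\tau y\mapsto t(y)$ extends to a map of dg algebras
\[
f^\sharp\colon\Omega(Y)\to\Hom(C(K),\Omega(X)).
\]
It preserves word length, so it is defined termwise on infinite series. Set $w\cdot_fx=f^\sharp(w)(x)$.

Each assertion in (a) compares two such algebra maps that agree on generators.

In (b), $f^\sharp(\tau p)=\tau(a)\varepsilon$ and $f^\sharp(\tau p')=\tau(b)\varepsilon$, because chains are normalized. Applying $f^\sharp$ to \eqref{eq:D} therefore gives
\[
Dw\cdot_fx=D(w\cdot_fx)-(-1)^{|w|}w\cdot_f\partial x.
\]

In (c), part (a) gives $f^\sharp(j_{m*}w_m)=f_m^\sharp(w_m)\circ\pr_{K_m*}$. Evaluate the convolution product of these two maps on $x_1\times x_2$ and use \eqref{eq:AWEZ}.
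\end{proof}

The families that matter for Theorem~\ref{thm:I} are
\begin{align*}
e_k\colon\Delta^k\times\PP X(a_0,a_1)\times\dots\times\PP X(a_{k-1},a_k)&\to X,\\
(t,\gamma_1,\dots,\gamma_k)&\mapsto(\gamma_1\cdots\gamma_k)\Big(\sum_{j=1}^kt_j\,(T_1+\dots+T_j)\Big).
\end{align*}
Here $t_0,\dots,t_k$ are barycentric coordinates and $T_j$ is the length of $\gamma_j$. The vertex $j$ goes to $a_j$, and paths of length zero need no special treatment.

The element $g[1,0]=1+\tau[1,0]$ is an invertible cycle of $\Pi(I)(1,0)$. Its inverse
\[
\xi=\sum_{n\ge0}(-\tau[1,0])^n
\]
is therefore a cycle of $\Pi(I)(0,1)$.

\begin{lemma}\label{lem:It}
We have $\It(x)=\xi\cdot_{e_1}x$ for all $x\in C(\PP X(a,b))$.
\end{lemma}

\begin{proof}
On the chains of an $n$-fold product put $\tau_j=\tau\circ\pr_{j*}$, so that $\tau^{\otimes n}AW_n=\tau_1*\dots*\tau_n$. Precomposition with the coalgebra map $z\otimes x\mapsto\Ev_{n*}(z\times x)$ preserves convolution products. It takes $\tau_j$ to $e_1^\sharp\circ\tau_j$, because $\pr_j\circ\Ev_n=e_1\circ(\pr_j\times\id)$. Since $e_1^\sharp$ is multiplicative, we get
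\[
\tau^{\otimes n}AW_n\,\Ev_{n*}(u_n\times x)=(\tau^{\otimes n}AW_nu_n)\cdot_{e_1}x.
\]
Each coordinate is monotone along $v_0,\dots,v_n$ and takes only two values. So all faces of $u_n$ of dimension at least $2$ have degenerate projections to $I$, and
\[
AW_nu_n=\pr_{1*}[v_0,v_1]\otimes\dots\otimes\pr_{n*}[v_{n-1},v_n]=[1,0]^{\otimes n}.
\]
Applying $\tau^{\otimes n}$ gives $(-1)^{n(n-1)/2}(\tau[1,0])^n$. Multiplied by the sign in \eqref{eq:It}, this is the $n$-th term of $\xi$.
\end{proof}

\section{Construction of \texorpdfstring{$\cI$ (Theorem~\ref{thm:I}) and $\cH$ (Theorem~\ref{thm:H})}{I and H}}\label{sec:proofs}

We first fix conventions. Let $\mathsf B$ and $\mathsf B'$ be dg categories with the same objects. An element $f$ of degree $m$ in $\fE(\mathsf B,\mathsf B')$ is a family of linear maps
\[
f_k\colon\mathsf B(a_0,a_1)\otimes\dots\otimes\mathsf B(a_{k-1},a_k)\to\mathsf B'(a_0,a_k),\qquad k\ge1,
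\]
of degree $m+k$. Write $\partial$ and $D$ for the differentials of the source and the target, and $\mu_i$ for composition of the $i$-th and $(i+1)$-st inputs. For $f'$ of degree $m'$, set
\begin{align*}
(\delta f)_k&=Df_k-(-1)^{m+k}f_k\partial-\sum_{i=1}^{k-1}(-1)^{m+i}f_{k-1}\mu_i,\\
(ff')_k&=\sum_{i=1}^{k-1}(-1)^{im'}\mu(f_i\otimes f'_{k-i}).
\end{align*}
This is the usual convolution dg algebra of maps from the bar construction of $\mathsf B$ to $\mathsf B'$, with the suspensions removed. We adjoin a unit $1$. If $H\in\fE(\mathsf B,\mathsf B')$ has degree $0$, then $1-H$ has the inverse $\sum_{n\ge0}H^n$, a sum that is finite in each component.

An \emph{$A_\infty$-functor} that is the identity on objects is an element $F$ of degree $-1$ with $\delta F=F^2$. In components,
\begin{equation}\label{eq:Ainf}
DF_k-(-1)^{k-1}F_k\partial=\sum_{i=1}^{k-1}(-1)^i\big(\mu(F_i\otimes F_{k-i})-F_{k-1}\mu_i\big).
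\end{equation}
It is \emph{unital} if $F_1$ preserves identities and the higher $F_k$ vanish whenever an input is an identity. An \emph{$A_\infty$-homotopy} between $F$ and $G$ is an element $H$ of degree $0$ with $F-G=\delta H+HF-GH$. In terms of $U=1-H$, this says
\begin{equation}\label{eq:gauge}
\delta U=GU-UF.
\end{equation}
Equation \eqref{eq:Ainf}, and equation \eqref{eq:gauge} for a dg functor $G$, are the equations solved in \cite[Section 3]{RW}, with the same signs.

\subsection{Proof of Theorem~\ref{thm:I}}

Let $\iota_k$ be the identity simplex of $\Delta^k$, and define
\[
\cS_k(x_1\otimes\dots\otimes x_k)=g(\iota_k)\cdot_{e_k}(x_1\times\dots\times x_k).
\]
This is the one-letter word $\tau\,e_{k*}(\iota_k\times x_1\times\dots\times x_k)$, plus $\varepsilon(x_1)$ when $k=1$.

\begin{lemma}\label{lem:S}
The family $\cS$ is a natural $A_\infty$-functor $C(\PP X)\to\Pi(X)$.
\end{lemma}

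\begin{proof}
By Lemma~\ref{lem:pairing}(b), the left side of \eqref{eq:Ainf} is given by pairing with $Dg(\iota_k)$, which we expand by \eqref{eq:g}. Let $0<i<k$.

On the face $0\dots i$ of $\Delta^k$, the map $e_k$ is $e_i$ applied to $\gamma_1,\dots,\gamma_i$. On the face $i\dots k$, it is $e_{k-i}$ applied to $\gamma_{i+1},\dots,\gamma_k$. By Lemma~\ref{lem:pairing}(c), the $i$-th product in \eqref{eq:g} contributes $\mu(\cS_i\otimes\cS_{k-i})$.

On the face opposite the vertex $i$, the map $e_k$ is $e_{k-1}$ applied to $\gamma_1,\dots,\gamma_i\gamma_{i+1},\dots,\gamma_k$. By Lemma~\ref{lem:pairing}(a), the term $g(d_i\iota_k)$ contributes $\cS_{k-1}\mu_i$. This proves \eqref{eq:Ainf}. Naturality also follows from Lemma~\ref{lem:pairing}(a).
\end{proof}

For the affine $2$-simplex $[0,1,0]$ in $I$, equation \eqref{eq:g} reads
\[
Dg[0,1,0]=1-g[0,1]\,g[1,0].
\]
Hence $\zeta=g[0,1,0]\,\xi\in\Pi(I)(0,1)$ satisfies $D\zeta=\xi-g[0,1]$. Put $h(x)=\zeta\cdot_{e_1}x$. Lemmas~\ref{lem:pairing}(b) and~\ref{lem:It} give
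\begin{equation}\label{eq:h}
Dh+h\partial=\It-\cS_1.
\end{equation}

Regard $h$ as an element of degree $0$ in $\fE(C(\PP X),\Pi(X))$ with only a first component. Let $U=1-h$ and define
\[
\cI=U^{-1}(\cS U-\delta U).
\]
This is formula \eqref{eq:formula}, and it is natural in $X$. Applying $\delta$ to $\delta U=\cS U-U\cI$ gives
\[
0=\cS^2U-\cS(\cS U-U\cI)-(\cS U-U\cI)\cI-U\delta\cI=U(\cI^2-\delta\cI).
\]
So $\cI$ is an $A_\infty$-functor. By \eqref{eq:h}, the components of $\cI=\cS+\delta h+h\cI-\cS h$ are
\begin{equation}\label{eq:components}
\begin{aligned}
\cI_1&=\It,\\
\cI_2&=\cS_2+h\mu-\mu(h\otimes\It)-\mu(\cS_1\otimes h),\\
\cI_k&=\cS_k-\mu(h\otimes\cI_{k-1})-\mu(\cS_{k-1}\otimes h)\qquad(k\ge3).
\end{aligned}
\end{equation}

It remains to check unitality. Where $\gamma_j$ has length zero, $e_k$ factors through the codegeneracy of $\Delta^k$ that identifies $j-1$ and $j$. By Lemma~\ref{lem:pairing}(a), it follows that $\cS$ is unital, $h(\id)=0$ and $\It(\id)=1$. Then \eqref{eq:components} shows that $\cI$ is unital. \qed

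\subsection{Proof of Theorem~\ref{thm:H}}

The pairing also gives the acyclicity that we need.

\begin{lemma}\label{lem:acyclic}
Suppose that $Y$ strongly deformation retracts to a point $p$, and let $p'\in Y$. Then every cycle $z\in\Pi(Y)(p,p')$ of degree $\ge0$ with zero constant term is a boundary.
\end{lemma}

\begin{proof}
Choose an edge $\sigma$ from $p$ to $p'$. Right multiplication by the invertible cycle $g(\sigma)$ is an isomorphism $\Pi(Y)(p,p)\to\Pi(Y)(p,p')$ that preserves constant terms. So we may assume $p'=p$.

Let $f\colon Y\times I\to Y$ be a homotopy, fixing $p$, from the constant map $c$ to the identity. By Lemma~\ref{lem:pairing}(a) and (b),
\[
D(z\cdot_f\iota_1)=(-1)^{|z|}(z-c_*z).
\]
The map $c_*$ factors through $\Omega(\mathrm{pt})$, whose only elements of degree $\ge0$ are the constants. Hence $c_*z=0$.
\end{proof}

Put $F=\cI\circ\cA$ and $G=\cG\circ q$. A \emph{string} is a tensor $w=w_1\otimes\dots\otimes w_k$ of composable words in the generators of $L(X)$. Its \emph{weight} is $k+\sum_i|w_i|$. Its \emph{shape} is the list, word by word, of the dimensions of its simplices.

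Given a shape, glue standard simplices of these dimensions in order, last vertex to first vertex. The result is a necklace $Y$, which is a point if all the words are empty. It strongly deformation retracts to its first vertex and carries a tautological string $w_Y$. Every string of this shape in $X$ is the image of $w_Y$ under a unique map $Y\to X$, and the strings form a basis. So a natural element $\cH\in\fE(L(X),\Pi(X))$ of degree $0$ amounts to an arbitrary choice, for each shape, of a chain $\cH(w_Y)$ whose degree is the weight.

For any such $\cH$, let $U=1-\cH$, and let $E=\delta U-GU+UF$ be the error in \eqref{eq:gauge}. From $\delta F=F^2$ and $\delta G=G^2$ we get
\begin{equation}\label{eq:Bianchi}
\delta E=G(\delta U-GU)+(\delta U+UF)F=GE+EF.
\end{equation}

We choose $\cH$ by induction on the weight $N\ge1$. Suppose that $E$ vanishes in weights below $N$, and that $\cH$ is still zero in weights $\ge N$. Evaluate \eqref{eq:Bianchi} on a string $w_Y$ of weight $N$. Every term other than $DE(w_Y)$ involves $E$ in lower weight, so $E(w_Y)$ is a cycle, of degree $N-1$.

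The constant term of this cycle is zero. For $N>1$ this holds for degree reasons. For $N=1$, the string $w_Y$ is a word of edges, and $E(w_Y)$ is the difference of $\It(\cA w_Y)$ and $G(w_Y)$, both of which have constant term $1$.

By Lemma~\ref{lem:acyclic} we can now choose $\cH(w_Y)$ with boundary $E(w_Y)$, for each shape of weight $N$. This makes the error vanish in weight $N$ and does not change it in lower weights. The induction yields a natural $\cH$ with $E=0$. \qed

\begin{remark}\label{rem:choices}
More general chains $u_n$ are allowed in \cite{RW}. The first half of the proof of Lemma~\ref{lem:It} still gives $\It(x)=\xi\cdot_{e_1}x$, where $\xi$ is now the value of $\It$ on the identity path of $I$. This is a cycle with constant term $1$. So Lemma~\ref{lem:acyclic} supplies $\zeta$ with $D\zeta=\xi-g[0,1]$, and the proofs are otherwise unchanged.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:inverse}}

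Only the claim about $\cG$ needs proof, and it is a standard comparison. The definitions of $\Lambda$, $\Pi$ and $\cG$ apply to any simplicial set. Fix $b\in X$, and let $Z\subset\operatorname{Sing}X$ consist of the simplices whose $1$-skeleton maps to $b$. Since $X$ is simply connected, this inclusion is a homotopy equivalence of Kan complexes.

The functor $\Lambda$ is left adjoint to the dg nerve \cite{RZ}. It is therefore left Quillen for the Joyal model structure \cite[Proposition 1.3.1.20]{Lurie}, so $\Lambda(Z)\to\Lambda(X)$ is a quasi-equivalence. The map $\Pi(Z)(b,b)\to\Pi(X)(b,b)$ is a quasi-isomorphism, because it is one on each graded piece of the complete filtration by word length.

Finally, $C_1(Z)=0$, so words in $s^{-1}C_{>0}(Z)$ of a given degree have bounded length. Hence $\cG$ identifies $\Lambda(Z)(b,b)$ with the conormalized subcomplex of $\Pi(Z)(b,b)$, which is a deformation retract by the cosimplicial normalization theorem. It follows that $\cG$ is a quasi-isomorphism on $\Lambda(X)(b,b)$. All objects are isomorphic to $b$ in $H_0\Lambda(X)$, so $\cG$ is a quasi-equivalence. \qed

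\section{Adams' map and degenerate simplices}\label{sec:degenerate}

This section settles the point raised in Remark~\ref{rem:normalization}. Let $L_+(X)\subset L(X)$ be the non-unital dg subcategory spanned by the nonempty words.

\begin{lemma}\label{lem:q}
The map $q\colon L_+(X)(a,b)\to\Lambda(X)(a,b)$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
It is surjective because identities are images of degenerate edges.

Every simplex is uniquely a degeneracy of a nondegenerate one. The \emph{core} of a word is obtained by replacing each simplex with this nondegenerate simplex and discarding those of dimension $0$. Filter both complexes by $2m-l\ge0$, where $m$ is the total dimension of the core and $l$ is its number of simplices. Each term of $D$ either preserves the core or lowers $2m-l$. So the associated graded complexes split according to cores, and in $\Lambda(X)$ each core contributes one copy of $R$.

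Encode a nonempty word with a given core by listing the vertices of its necklace, other than the two ends. Write $\mathsf c$ for a vertex where two simplices meet, and $\mathsf u$ for any other vertex. Then \eqref{eq:L} becomes the differential of the free algebra
\[
W=R\langle\mathsf u,\mathsf c\rangle,\qquad|\mathsf u|=1,\quad|\mathsf c|=0,\quad D\mathsf u=1-\mathsf c.
\]
Group the letters according to the vertex of the core's necklace over which they lie. This expresses the graded piece of the core as a tensor product with the following factors:
\begin{itemize}[leftmargin=*]
\item $W$ for each end vertex (there is only one if the core is empty);
\item the ideal $(\mathsf c)$ for each vertex where two simplices of the core meet;
\item $W/((\mathsf c)+R1)$ for each remaining vertex.
\end{itemize}

Now $W$ is the tensor algebra on the contractible complex with basis $\mathsf u$, $1-\mathsf c$. Also $W/(\mathsf c)$ is acyclic, because its unit is a boundary. So the three factors have homology $R$, generated by $1$, $\mathsf c$ and $\mathsf u$ respectively. They are free over $R$, so their tensor product has homology $R$, with a generator that $q$ sends to the core. Thus $q$ is a quasi-isomorphism on the associated graded complexes, and the lemma follows.
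\end{proof}

\begin{proposition}
For each $X$ there is an $A_\infty$-functor $\rho\colon\Lambda(X)\to L_+(X)$ with $q\circ\rho=\id$. The resulting Adams map $\cA\circ\rho$ on $\Lambda(X)$ has the property that $\cI\circ(\cA\circ\rho)$ is $A_\infty$-homotopic to $\cG$.
\end{proposition}

\begin{proof}
Start with a linear section $\rho_1$ of $q$, and with $\rho_k=0$ for $k>1$. The error $E=\delta\rho-\rho^2$ takes values in $\ker q$ and satisfies $\delta E=\rho E-E\rho$. If $E$ vanishes below weight $N$, then $E(w)$ is a cycle for each basis string $w$ of weight $N$. By Lemma~\ref{lem:q}, $E(w)=Dy$ for some $y\in\ker q$. Replace $\rho(w)$ by $\rho(w)-y$ and continue with the next weight. This constructs $\rho$. Precomposing $\cH$ with $\rho$ gives the homotopy.
\end{proof}

We do not claim that $\rho$ is natural. Up to homotopy, however, $\cA\circ\rho$ is the only way to make Adams' map descend: if $\cA'\circ q$ is homotopic to $\cA$ on $L_+(X)$, then $\cA'=\cA'\circ q\circ\rho$ is homotopic to $\cA\circ\rho$.

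\section{Incorporating the fundamental groupoid}\label{sec:groupoid}

Let $X$ be locally path-connected and semilocally simply connected. Let $\widetilde X_a$ be the universal cover formed by the homotopy classes of paths starting at $a$, and let $\tilde a$ be its base point. A class $\beta$ of paths from $a$ to $b$ is a point of $\widetilde X_a$. By left multiplication it also gives a homeomorphism $\widetilde X_b\to\widetilde X_a$, whose induced maps we denote by $\beta_*$. Following \cite{RW}, set
\[
\mathsf{C^P}(X)(a,b)=\bigoplus_\beta\Pi(\widetilde X_a)(\tilde a,\beta).
\]
The composite of $w$ in the summand $\beta$ with $w'$ in the summand $\beta'$ is $w\,\beta_*w'$, in the summand $\beta\beta'$.

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Let $\mathsf B(X)$ be one of $C(\PP X)$, $L(X)$ and $\Lambda(X)$. Unique lifting of simplices of paths, and of necklaces, gives
\[
\mathsf B(X)(a,b)=\bigoplus_\beta\mathsf B(\widetilde X_a)(\tilde a,\beta),
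\]
with composition given by the same rule as in $\mathsf{C^P}(X)$. For a natural element $f\in\fE(\mathsf B(X),\Pi(X))$, and for $x_i$ in the summand $\beta_i$, define
\[
\tilde f_k(x_1\otimes\dots\otimes x_k)=f_k\big(x_1\otimes\beta_{1*}x_2\otimes\dots\otimes(\beta_1\cdots\beta_{k-1})_*x_k\big).
\]
The right side is computed in $\widetilde X_{a_0}$ and placed in the summand $\beta_1\cdots\beta_k$. Then $\tilde f\in\fE(\mathsf B(X),\mathsf{C^P}(X))$ is again natural, since maps of spaces lift uniquely to based universal covers. The maps $\widetilde{\It}$ and $\widetilde\cG$ of \cite{RW} are, by definition, obtained from $\It$ and $\cG$ in this way.

Natural elements commute with the maps $\beta_*$. Hence $f\mapsto\tilde f$ commutes with $\delta$, with products, and with precomposition by $\cA$ or $q$. Applying it to $\delta\cI=\cI^2$ and to the homotopy equation for $\cH$ gives the required $\widetilde\cI$ and $\widetilde\cH$.
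\end{proof}

\end{document}
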